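\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\textbf{An integrable hierarchy without a recursion relation of any length}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find a three-component extension of the Ibragimov--Shabat system which has a zero-curvature representation with an essential parameter and commuting local symmetries of all orders. We prove that no sequence of its symmetries of unbounded order obeys a linear recursion relation, whatever the number of terms, and that it has no local master symmetry. For related systems the least number of terms is finite but arbitrarily large. We also determine which second-order Bakirov-type systems have a recursion operator, and answer a question of Sergyeyev by an $S$-integrable system with a two-term recursion relation but with no standard recursion operator or master symmetry.
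\end{abstract}

\section{Introduction}

The evolution system
\begin{equation}
u_t = u_{xx} + \tfrac12 ( v^2 + w^2 ) , \qquad v_t = 2 v_{xx} - 2 v , \qquad w_t = 2 w_{xx} - 2 w_x \label{main}
\end{equation}
consists of two copies of the Ibragimov--Shabat system \cite{IS}, which share the field $u$ and are perturbed by lower-order terms. The Ibragimov--Shabat system itself is the case $b=2$ of the Bakirov-type family
\begin{equation}
u_t = u_{xx} + \tfrac12 v^2 , \qquad v_t = b v_{xx} . \label{B2}
\end{equation}

Beukers, Sanders and Wang \cite{BSW} constructed infinitely many symmetries of \eqref{B2}, each from the two preceding ones. Formal recursion operators of such systems exist as infinite series \cite{Bil,Ser1}. Sergyeyev \cite{Ser2} conjectured that for generic $b$ there is no recursion operator of a reasonable form. He also asked whether an $S$-integrable system can have a multi-term recursion relation but no standard recursion operator or master symmetry.

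Sakovich \cite{Sak} found a Lax pair and its hierarchy for $b=2$, and concluded that this hierarchy has no recursion operator. His argument shows that certain operators linking consecutive members differ from each other. An operator is not determined by its action on one symmetry, so other operators are not excluded by it. In all these examples a two-term recursion relation survives. We show that this, too, can be lost.

Let $D=D_x$. Unless stated otherwise, symmetries are local and do not depend explicitly on $x$ and $t$. We say that symmetries $h_0,h_1,\dotsc$ obey a \emph{$k$-term recursion relation}, $k\ge1$, if
\begin{equation}
M_k h_{n+k} = M_{k-1} h_{n+k-1} + \dotsb + M_0 h_n , \qquad n \ge 0 , \label{rec}
\end{equation}
where the $M_i$ are matrix differential operators independent of $n$, and $M_k$ is invertible as a pseudodifferential operator. The coefficients may lie in any differential field $\mathcal F$ containing the differential polynomials, so they may involve $x$, $t$ and nonlocal variables. A relation $h_{n+k}=\sum_{i<k}R_ih_{n+i}$ with operators $R_i$ of the usual quotient form gives \eqref{rec} on multiplication by a common left denominator. The \emph{depth} of a system is the least $k$ for which some sequence of its symmetries of unbounded order obeys \eqref{rec}, and is infinite if there is no such $k$. A recursion operator that generates even a part of a hierarchy makes the depth equal to one.

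We work over $\mathbb C$ with the systems
\begin{equation}
u_t = u_{xx} + \tfrac12 \sum_{j=1}^N v_j^2 , \qquad v_{j,t} = Q_j(D) v_j , \label{gen}
\end{equation}
where the $Q_j$ are distinct quadratic polynomials with leading coefficients $b_j\ne0,1$. Section~\ref{s2} gives their Lax pairs, and Section~\ref{s3} all their symmetries. Section~\ref{s4} turns \eqref{rec} into a statement on poles of rational functions. In Section~\ref{s5} we compute the depth of \eqref{B2} and find systems of depth $2^N$. Section~\ref{s6} contains the main result, that \eqref{main} has infinite depth. Section~\ref{s7} answers Sergyeyev's question. We use the symbolic method, as in \cite{BSW,MNW}.

\section{Zero-curvature representation} \label{s2}

For a polynomial $B=\sum B_{pq}\xi^p\eta^q$ put $B[v,w]=\sum B_{pq}\,D^pv\,D^qw$. Throughout, $\zeta=\xi+\eta$. Let
\begin{equation}
G_j(\xi,\eta) = Q_j(\xi)+Q_j(\eta)-\zeta^2 , \qquad \rho_j(\lambda) = \bigl( 2\lambda^2-Q_j(\lambda) \bigr) / b_j ,
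\end{equation}
so that $G_j(\lambda+\mu,\lambda-\mu)=2b_j(\mu^2-\rho_j)$. Consider the flows $u_{t'}=f$, $v_{j,t'}=g_j$ with
\begin{gather}
f = A(D)u+\tfrac12\sum_j B_j[v_j,v_j] , \qquad g_j=E_j(D)v_j , \label{flow} \\
G_jB_j=E_j(\xi)+E_j(\eta)-A(\zeta) , \label{div}
\end{gather}
where $A$, $E_j$, $B_j$ are polynomials. The system \eqref{gen} is the case $A=\zeta^2$, $E_j=Q_j$, $B_j=1$.

Divide with remainder, with $\lambda$ a parameter:
\begin{equation}
E_j(\xi)=H_j(\xi)\bigl((\xi-\lambda)^2-\rho_j\bigr)+\tau_j\,(\xi-\lambda)+\sigma_j . \label{rem}
\end{equation}
Adding these identities at $\xi=\lambda\pm\mu$ and comparing with \eqref{div}, we get
\begin{equation}
\sigma_j=\sigma:=\tfrac12A(2\lambda) , \qquad H_j(\xi)+H_j(\eta)=2b_jB_j \quad \text{for } \zeta=2\lambda . \label{cmp}
\end{equation}
Put $c_j=2/b_j$, $y_j=H_j(D)v_j$, $p_j=(D-\lambda)y_j+\tau_jv_j$, and
\begin{equation}
X=\begin{pmatrix}\lambda&v_j&0&-8u\\0&0&1&0\\0&\rho_j&0&c_jv_j\\0&0&0&-\lambda\end{pmatrix}, \qquad
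T=\begin{pmatrix}\sigma&p_j&-y_j&\theta\\0&0&\tau_j&c_jy_j\\0&\tau_j\rho_j&0&c_jp_j\\0&0&0&-\sigma\end{pmatrix}. \label{XT}
\end{equation}
These matrices have size $2N+2$: the two middle rows and columns are repeated for $j=1,\dotsc,N$, with zeros between different $j$. For the Ibragimov--Shabat system they are the matrices of \cite{Sak}.

The equation $D_{t'}X-DT+[X,T]=0$ reduces to
\begin{gather}
g_j=(D-\lambda)p_j-\rho_jy_j+\sigma v_j , \label{z1} \\
(D-2\lambda)\theta=-8(f-2\sigma u)+2\sum_j c_jv_jy_j . \label{z2}
\end{gather}
Equation \eqref{z1} is \eqref{rem}. By \eqref{cmp}, the linear and quadratic symbols of the right-hand side of \eqref{z2} vanish at $\zeta=2\lambda$. They are therefore divisible by $\zeta-2\lambda$, and \eqref{z2} defines a local $\theta$.

The characteristic matrix $C_u=\partial X/\partial u$ satisfies $DC_u-[X,C_u]=-2\lambda C_u$. The coefficient $-2\lambda$ is a gauge invariant \cite{Mar,S95}, so $\lambda$ cannot be gauged out.

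Thus \emph{all the flows \eqref{flow}, \eqref{div} have zero-curvature representations with one and the same matrix $X$ and an essential parameter.}

\section{Infinite integrable hierarchy} \label{s3}

A symmetry $h=(f,g_1,\dotsc,g_N)$ of \eqref{gen} is a solution of
\begin{equation}
D_tf=D^2f+\sum_j v_jg_j , \qquad D_tg_j=Q_j(D)g_j . \label{lin}
\end{equation}
Let us find all smooth local solutions. For use in Section~\ref{s6}, we first allow explicit dependence on $x$ and $t$.

For a local function $\phi$ and a field $a$, put $\phi_a(\xi)=\sum_i\xi^i\,\partial\phi/\partial(D^ia)$. Then
\begin{gather}
(D\phi)_a=(D+\xi)\phi_a , \qquad (D_t\phi)_u=(D_t+\xi^2)\phi_u , \notag \\
(D_t\phi)_{v_j}=\bigl(D_t+Q_j(\xi)\bigr)\phi_{v_j}+\sum_i\frac{\partial\phi}{\partial(D^iu)}(D+\xi)^iv_j . \label{rules}
\end{gather}
Denote by $Q_a$ the symbol of the linear part of the equation for $a$. Suppose that a polynomial $\Phi(\xi_1,\dotsc,\xi_m)$ with local coefficients satisfies
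\begin{equation}
\Bigl(D_t+\sum_iQ_{a_i}(\xi_i)-Q_a\bigl(D+\textstyle\sum_i\xi_i\bigr)\Bigr)\Phi=0 . \label{top}
\end{equation}
In \eqref{top} the top homogeneous part of $\Phi$ is multiplied by a quadratic form. This form is nonzero if $m\ge2$, or if $m=1$ and the leading coefficients of $Q_{a_1}$ and $Q_a$ differ. In these cases $\Phi=0$.

Apply \eqref{rules} to \eqref{lin} repeatedly. The polynomials
\[
(g_j)_u , \qquad (g_j)_{v_kv_l} , \qquad f_{uu} , \qquad f_{uv_k} , \qquad f_{v_kv_lv_m}
\]
vanish in this order, because each satisfies \eqref{top} once the preceding ones are zero. Hence $g_j=\sum_kE_{jk}(D)v_k+g_j^0$, and $f$ is $A(D)u$ plus a polynomial of degree at most two in the $D^iv_k$. All coefficients depend on $x$ and $t$ only.

The part $K_j(D)v_j$ of $f$ satisfies $(\partial_t+Q_j(\xi)-(\partial_x+\xi)^2)K_j=g_j^0$. The left-hand side has degree at least two in $\xi$ unless $K_j=0$, so $K_j=g_j^0=0$. The remaining linear terms give
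\begin{equation}
\bigl(\partial_t+\xi^2-(\partial_x+\xi)^2\bigr)A=0 , \qquad \bigl(\partial_t+Q_k(\xi)-Q_j(\partial_x+\xi)\bigr)E_{jk}=0 . \label{LL}
\end{equation}

Now let $h$ be independent of $x$ and $t$. Then $E_{jk}=0$ for $j\ne k$ by \eqref{LL}, the terms of $f$ mixing $v_j$ and $v_k$ vanish by \eqref{top}, and the other quadratic terms of \eqref{lin} give exactly \eqref{div}. So the symmetries are the flows \eqref{flow}, \eqref{div}, up to a constant added to $f$. The commutator of two such flows is a symmetry without constant or linear terms, hence zero.

Condition \eqref{div} is solvable for $B_j$ if and only if
\begin{equation}
A(2\lambda)=E_j\bigl(\lambda+\sqrt{\rho_j}\bigr)+E_j\bigl(\lambda-\sqrt{\rho_j}\bigr) . \label{avg}
\end{equation}
For $N=1$ we may choose $E_1$ freely, and the order of the flow is $\deg E_1$. If all $b_j=2$, then $\deg\rho_j\le1$, and for $E_j=\xi^n$ the right-hand side of \eqref{avg} is $2\lambda^n$ plus lower terms. Each $A$ then determines exactly one flow, of order $\deg A$. For example, \eqref{main} has the symmetry
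\[
\bigl(\tfrac14u_{xxx}+\tfrac34(vv_x+ww_x-w^2),\ \ v_{xxx}-3v_x,\ \ w_{xxx}-3w_{xx}+3w_x\bigr).
\]

Thus, \emph{if $N=1$ or all $b_j=2$, the system \eqref{gen} belongs to a commuting Lax-integrable hierarchy with members of every order. Together with $\partial/\partial u$, this hierarchy spans all its symmetries.}

\section{Poles of generating series} \label{s4}

Suppose that symmetries $h_n$ of \eqref{gen}, with data $A_n$, $E_{j,n}$, $B_{j,n}$, obey \eqref{rec}. By the Ore property, $M_k^{-1}=L^{-1}M$ with a scalar differential operator $L\ne0$ and a matrix differential operator $M$. Multiply \eqref{rec} by $M$ and take the first row:
\begin{equation}
\sum_{i=0}^k\sum_pc_{ip}D^pf_{n+i}=\sum_{i=0}^{k-1}\sum_{j,p}c_{ijp}D^pg_{j,n+i} , \label{row}
\end{equation}
where some $c_{kp}\ne0$. Let $\mathcal F_0$ be the field of fractions of the differential polynomials. Apply to \eqref{row} an $\mathcal F_0$-linear map $\mathcal F\to\mathcal F_0$ which does not annihilate this $c_{kp}$, and clear denominators. We may thus assume that all the coefficients are differential polynomials, of order less than some $d$.

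Differentiate \eqref{row} either with respect to $D^pu$, or with respect to both $D^pv_j$ and $D^qv_j$, where $p,q\ge d$. The right-hand side disappears. Then give the fields and their derivatives numerical values at which some $c_{kp}\ne0$, and put $\ell_i(\zeta)=\sum_pc_{ip}\zeta^p$. We find that, for every $n$,
\begin{itemize}
\item[(a)] $\sum_i\ell_i(\zeta)A_{n+i}(\zeta)$ has degree less than $d$;
\item[(b)] $S_n=\sum_i\ell_i(\zeta)B_{j,n+i}$ contains no monomial $\xi^p\eta^q$ with $p,q\ge d$.
\end{itemize}
By (b), $S_n=S_n'+S_n''$ with $\deg_\eta S_n'<d$ and $\deg_\xi S_n''<d$. Put $\Phi_n(\xi,\eta)=\sum_i\ell_i(\zeta)E_{j,n+i}(\xi)$. Then \eqref{div} gives
\begin{equation}
\Phi_n(\xi,\eta)-G_jS_n'=G_jS_n''-\Phi_n(\eta,\xi)+\sum_i\ell_i(\zeta)A_{n+i}(\zeta) . \label{split}
\end{equation}
The degree of the left-hand side in $\eta$, and that of the right-hand side in $\xi$, are bounded independently of $n$. So $\Phi_n$ is congruent modulo $G_j$ to a polynomial of bounded total degree.

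Let $\mathbb K=\mathbb C((z^{-1}))$ and
\[
\ell(\zeta,z)=\sum_{i=0}^k\ell_i(\zeta)z^i , \qquad
\mathcal A=\sum_{n\ge0}\frac{A_n(\zeta)}{z^{n+1}} , \qquad
\mathcal E_j=\sum_{n\ge0}\frac{E_{j,n}(\xi)}{z^{n+1}} .
\]
By (a), $\ell\mathcal A\in\mathbb K[\zeta]$. In the variables $\xi$ and $\zeta$, the polynomial $G_j$ is quadratic in each, with the nonzero leading coefficients $2b_j$ and $b_j-1$. Let $\ell^0(\xi,z)+\ell^1(\xi,z)\zeta$ be the remainder of $\ell$ on division by $G_j$ with respect to $\zeta$. It is nonzero, since $\ell\ne0$ is free of $\xi$. The conclusion drawn from \eqref{split} means that $\ell^0\mathcal E_j$ and $\ell^1\mathcal E_j$ belong to $\mathbb K[\xi]$.

Hence $\mathcal A$ and $\mathcal E_j$ are rational functions over $\mathbb K$. Their poles, taken in the algebraic closure $\overline{\mathbb K}$, have three properties.
\begin{itemize}
\item[(P1)] \emph{If the degrees of the $A_n$, or of the $E_{j,n}$, are unbounded, the corresponding series has a pole.} Otherwise it would be a polynomial over $\mathbb K$.
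\item[(P2)] \emph{Every pole is transcendental over $\mathbb C$.} Indeed, write the series as a reduced fraction and multiply by the denominator. This identity in $\mathbb C[\xi]((z^{-1}))$ can be evaluated at any complex number, so a complex root of the denominator would be a root of the numerator.
\item[(P3)] \emph{The poles of $\mathcal A$ are roots of $\ell$. If $\xi_0$ is a pole of $\mathcal E_j$, then $G_j(\xi_0,\zeta-\xi_0)$ divides $\ell$ in $\overline{\mathbb K}[\zeta]$.} The latter holds because $\ell^0$ and $\ell^1$ vanish at $\xi_0$.
\end{itemize}
We also need a remark familiar from the theory of difference equations. Let $\Phi$ be a rational function and $c\ne0$.
\begin{itemize}
\item[(P4)] \emph{If $\Phi(\lambda)+\Phi(\lambda-c)$ has a pole in a progression $\lambda_0+c\mathbb Z$, it has at least two there.} These are the first pole of $\Phi$ in the progression, and the last one shifted by $c$.
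\end{itemize}

\section{Hierarchies of finite depth} \label{s5}

Consider first \eqref{B2} with $b\ne0,1$. Here
\[
G=(b-1)(\eta-r\xi)(\eta-r^{-1}\xi) , \qquad r+r^{-1}=2/(b-1) ,
\]
where $r\ne-1$, and $r=1$ corresponds to $b=2$. The symmetries with $E_n=\xi^n$ obey the relation of \cite{BSW},
\[
f_{n+2}=Df_{n+1}-\frac{b-1}{2b}D^2f_n+\frac1{2b}vg_n , \qquad g_{n+2}=Dg_{n+1} ,
\]
so the depth is at most two.

Suppose that it is one. By (P1)--(P3), the polynomial $\ell=\ell_1z+\ell_0$ is divisible by $(\zeta-\zeta_0)(\zeta-r\zeta_0)$ with $\zeta_0$ transcendental over $\mathbb C$. The rational function $a=-\ell_0/\ell_1$ is nonconstant, because $a(\zeta_0)=z$. If $r=1$, then $a'(\zeta_0)=0$, so $a'=0$, a contradiction. If $r\ne1$, then $a(r\zeta)=a(\zeta)$ holds at $\zeta_0$, hence identically, and $r$ is a root of unity.

Conversely, let $r^m=1$ and $r\ne\pm1$. Then $\beta=\bigl(\eta^m-(1+r)^{-m}\zeta^m\bigr)/G$ is a polynomial, since the numerator vanishes on both lines of $G=0$. For any solution $(f,g)$ of \eqref{lin} we have $(D_t-D^2)\beta[v,g]=(G\beta)[v,g]$. It follows that
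\[
R(f,g)=\bigl((1+r)^{-m}D^mf+\beta[v,g],\ D^mg\bigr)
\]
is a differential recursion operator.

Thus, \emph{for $b\ne0,1$, the system \eqref{B2} has depth one if $b=1+1/\cos\vartheta$ with $\vartheta/2\pi\in\mathbb Q\setminus\mathbb Z$, and depth two otherwise.} The case $b=2$ proves the conclusion of \cite{Sak}, for every part of the hierarchy and for arbitrary coefficients. Generic $b$ gives the conjecture of \cite{Ser2}. The negative statement also holds for the Foursov--Burgers hierarchy of \cite{Ser2}. That hierarchy is the image of the present one under a substitution whose linearization is an invertible matrix operator, so a relation \eqref{rec} for it would pull back to \eqref{B2}.

Next, take $Q_j=2\xi^2-2\mu_j^2$ in \eqref{gen}, with $\mu_1,\dotsc,\mu_N$ linearly independent over $\mathbb Q$. Then $\rho_j=\mu_j^2$. If \eqref{rec} holds for a sequence of unbounded order, \eqref{avg} gives
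\[
\mathcal A(2\lambda)=\mathcal E_j(\lambda+\mu_j)+\mathcal E_j(\lambda-\mu_j) , \qquad j=1,\dotsc,N .
\]
Let $\lambda_0$ be a pole of $\mathcal A(2\lambda)$. The poles in $\lambda_0+\sum_j2\mu_j\mathbb Z$ form a nonempty finite subset of $\mathbb Z^N$. By (P4), no line parallel to an axis meets it in exactly one point. By induction on $N$, it has at least $2^N$ points.

These points give roots of $\ell$, and they belong to different irreducible factors of $\ell$ in $\mathbb C[\zeta,z]$. Indeed, an irreducible factor with two roots differing by a constant $c\ne0$ would be proportional to its own shift by $c$, which is impossible. Each of these factors involves $z$, by (P2). Hence $k\ge2^N$.

To attain this bound, put
\begin{gather*}
A_n=\sum_\pm\Bigl(\frac\zeta2+\sum_l\pm\mu_l\Bigr)^n , \qquad e(\zeta,z)=\prod_\pm\Bigl(z-\frac\zeta2-\sum_l\pm\mu_l\Bigr) , \\
E_{j,n}=\sum_\pm\Bigl(\xi+\sum_{l\ne j}\pm\mu_l\Bigr)^n , \qquad e_j(\xi,z)=\prod_\pm\Bigl(z-\xi-\sum_{l\ne j}\pm\mu_l\Bigr) ,
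\end{gather*}
with all choices of signs. Then \eqref{avg} holds. The difference $e(\zeta,z)-e_j(\xi,z)e_j(\eta,z)$ vanishes at $\xi-\eta=\pm2\mu_j$, so it equals $G_jm_j$, where $m_j$ is symmetric in $\xi,\eta$ and $\deg_zm_j<2^N$. Let $z$ act as the shift $n\mapsto n+1$. Then $eA_n=0$ and $e_jE_{j,n}=0$, so $eB_{j,n}=m_j\bigl(E_{j,n}(\xi)+E_{j,n}(\eta)\bigr)$ by \eqref{div}. Therefore
\[
e(D,z)f_n=\sum_jm_j[v_j,g_{j,n}] , \qquad z^{2^{N-1}}e_j(D,z)g_{j,n}=0 ,
\]
which is a relation \eqref{rec} with $k=2^N$ and $M_k=I$.

Thus \emph{this $(N+1)$-component system has depth exactly $2^N$.}

\section{No recursion relation} \label{s6}

For the system \eqref{main} we have $\rho_1=1$ and $\rho_2=\lambda$. Suppose that a sequence of its symmetries of unbounded order obeys \eqref{rec}. Then \eqref{avg} gives
\begin{gather}
\mathcal A(2\lambda)=\mathcal E_1(\lambda+1)+\mathcal E_1(\lambda-1) , \label{f1} \\
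\mathcal A(2\mu^2)=\Phi(\mu)+\Phi(\mu-1) , \qquad \Phi(\mu)=\mathcal E_2(\mu^2+\mu) . \label{f2}
\end{gather}
The set $\Pi$ of poles of $\mathcal A(2\lambda)$ is finite and, by (P1), nonempty. Let $s^2\in\Pi$. By \eqref{f2} and (P4), $(s+m)^2\in\Pi$ for some integer $m\ne0$. By \eqref{f1} and (P4), $(s+m)^2+n\in\Pi$ for some integer $n\ne0$. Repeating this, we obtain an infinite sequence $s_0,s_1,\dotsc$ in $\overline{\mathbb K}$ with
\begin{equation}
s_i^2\in\Pi , \qquad s_{i+1}^2=(s_i+m_i)^2+n_i , \qquad m_i,n_i\in\mathbb Z\setminus\{0\} . \label{chain}
\end{equation}
By (P2), $s_0$ is transcendental over $\mathbb C$.

We claim that the fields $F_i=\mathbb C(s_0,\dotsc,s_i)$ satisfy $[F_{i+1}:F_i]=2$ for all $i$. This is closely related to Cohen's theorem that translations and positive rational powers generate a free product \cite{Coh}, but the case we need has a short direct proof.

Assume the claim for all indices below $i$. We construct power series $\hat s_i,\hat s_{i-1},\dotsc,\hat s_0\in\mathbb C[[\varepsilon]]$ by solving in turn
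\[
(\hat s_l+m_l)^2=Y_l , \qquad Y_i=\varepsilon-n_i , \qquad Y_{l-1}=\hat s_l^{\,2}-n_{l-1} .
\]
We have $Y_i(0)\ne0$. If $Y_l(0)\ne0$, there are two solutions $\hat s_l$, with the constant terms $-m_l\pm\sqrt{Y_l(0)}$. The squares of these two numbers differ by $4m_l\sqrt{Y_l(0)}\ne0$. So at least one solution gives $Y_{l-1}(0)\ne0$, and the construction continues down to $l=0$.

The series $\hat s_0$ is transcendental over $\mathbb C$, because $\varepsilon$ is algebraic over $\mathbb C(\hat s_0)$. By the induction hypothesis, $s_l\mapsto\hat s_l$ therefore defines an embedding $F_i\to\mathbb C((\varepsilon))$. It sends $(s_i+m_i)^2+n_i$ to $\varepsilon$, which is not a square. Hence $s_{i+1}\notin F_i$, and the claim is proved.

In particular, the $s_i$ are pairwise distinct. This contradicts \eqref{chain}, since $\Pi$ is finite. So the depth of \eqref{main} is infinite.

It remains to consider master symmetries. Let $\chi$ be a local vector field, possibly depending on $x$, whose commutator with each member of the hierarchy is a symmetry. Let $F'$ be the Fr\'echet derivative of the right-hand side of the system. Commuting $\chi$ with the $x$- and $t$-translations, we see that
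\[
\bar h=\partial\chi/\partial x , \qquad \hat h=F'\chi-D_t\chi
\]
are symmetries, and that $\chi+t\hat h$ solves \eqref{lin}. Then \eqref{LL} relates the data of $\hat h$ and $\bar h$ by $\hat A=2\zeta\bar A$ and $\hat E_2=(4\xi-2)\bar E_2$. Condition \eqref{avg} with $j=2$, written for both of them, gives
\[
\frac{\bar E_2(\mu^2+\mu)}{2\mu+1}=\frac{\bar E_2(\mu^2-\mu)}{2\mu-1} .
\]
The left-hand side is thus a rational function of period one, hence a constant. Its numerator has even degree unless it vanishes, so $\bar E_2=0$. Then $\bar h$ and $\hat h$ are constant vectors, and $\chi$ is a member of the hierarchy plus a vector $(f^0(x),0,0)$. The commutators of such a field with the hierarchy do not involve $u$, $v$, $w$ at all.

Thus \emph{the system \eqref{main} is Lax-integrable and has commuting local symmetries of all orders, but no sequence of its symmetries of unbounded order obeys a recursion relation \eqref{rec} with any number of terms, and it has no local master symmetry.}

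\section{An $S$-integrable system} \label{s7}

The systems \eqref{gen} are solved by successive linear equations. We now turn to Sergyeyev's question. Let $r\ne0$ be any number other than a root of unity, and $\kappa=(1+r)/(1-r)$; for instance, $r=1/3$ and $\kappa=2$. Consider the system
\begin{gather}
q_t=q_{xxx}-6q^2q_x , \qquad u_t=D\phi , \qquad v_t=D\psi , \label{S} \\
\phi=(1+3\kappa^2)u_{xx}+6\kappa q_xv+6(\kappa+\kappa^{-1})qv_x+6q^2u , \notag \\
\psi=(1+3\kappa^{-2})v_{xx}+6\kappa^{-1}q_xu+6(\kappa+\kappa^{-1})qu_x+6q^2v . \notag
\end{gather}
Let $\sigma_1,\sigma_3$ be the Pauli matrices and $r_\pm=1\pm r+r^2$. Collecting powers of $\lambda$ shows that \eqref{S} is the zero-curvature equation for
\begin{gather*}
X=\begin{pmatrix}\lambda\sigma_3+q\sigma_1&u+v\sigma_1\\0&r\lambda\sigma_3+q\sigma_1\end{pmatrix} , \qquad
T=\begin{pmatrix}T_0(\lambda)&T_1\\0&T_0(r\lambda)\end{pmatrix} , \\
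T_0=4\lambda^3\sigma_3+4\lambda^2q\sigma_1+2\lambda\sigma_3(q_x\sigma_1-q^2)+(q_{xx}-2q^3)\sigma_1 , \\
T_1=4\lambda^2(r_+u+r_-v\sigma_1)+\phi+\psi\sigma_1 \\
\qquad {}+4\lambda\sigma_3\Bigl[\frac{r_+u_x}{1-r}+(1+r)qv+\Bigl(\frac{r_-v_x}{1+r}+(1-r)qu\Bigr)\sigma_1\Bigr] .
\end{gather*}
Block-triangular enlargements of spectral problems are well known \cite{Ma}; what matters here is the factor $r$ in the second block. We have $X=\lambda\Lambda+U$ with $\Lambda=\operatorname{diag}(1,-1,r,-r)$ and $U$ off-diagonal. So \eqref{S} is a reduction of the $4\times4$ Zakharov--Shabat equations and contains the mKdV equation. In this sense it is $S$-integrable.

We use the following facts \cite{DS}, valid for any off-diagonal $U$. For each constant diagonal matrix $C$ there is a unique series $P=C+\sum_{i\ge1}P_i\lambda^{-i}$ with $DP=[X,P]$ whose coefficients $P_i$ are differential polynomials without constant terms. The flows $U_{t'}=[\Lambda,P_{n+1}]$ have zero-curvature representations with $T=(\lambda^nP)_+$, and they commute for all $C$ and $n$. The equation for $P$ shows that these flows equal $\mathcal R^n[C,U]$, where
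\[
\mathcal Rh=DY-\bigl[U,\,Y+D^{-1}[U,Y]_{\rm diag}\bigr]_{\rm off} , \qquad Y=\operatorname{ad}_\Lambda^{-1}h .
\]

Take our $U$, an odd $n$, and $C=\Lambda^n$. Then $P$ is block triangular. By uniqueness, its diagonal blocks are $P^0(\lambda)$ and $r^nP^0(r\lambda)$, where $P^0$ is the corresponding mKdV series, and conjugation by $\operatorname{diag}(\sigma_1,\sigma_1)$ sends $P(\lambda)$ to $-P(-\lambda)$. Hence $[\Lambda,P_{n+1}]$ has the same shape as $U$. We obtain commuting local flows $h^{(n)}$ of $q,u,v$ which extend the mKdV hierarchy, and $4h^{(3)}$ is \eqref{S}. Since $\Lambda^n=\operatorname{diag}(\sigma_3,0)+r^n\operatorname{diag}(0,\sigma_3)$, they obey the two-term relation
\begin{equation}
h^{(n+4)}=(1+r^2)\mathcal R^2h^{(n+2)}-r^2\mathcal R^4h^{(n)} . \label{two}
\end{equation}

Call an expression \emph{standard} if it is a linear combination of terms built from the fields by multiplication, $D$ and $D^{-1}$. These are the quasi-local polynomials of \cite{MY} without constant terms. A standard operator is a standard expression linear in additional arguments $\delta q,\delta u,\delta v$. Weakly nonlocal operators with polynomial coefficients, and their products, are standard. As usual, such expressions are identified with their symbols. A linear symbol is a Laurent polynomial, and a quadratic one has poles only at $\xi\eta\zeta=0$.

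The linear parts of \eqref{S} have the symbols $\omega_q=\xi^3$, $\omega_u=(1+3\kappa^2)\xi^3$ and $\omega_v=(1+3\kappa^{-2})\xi^3$. They are nonzero and distinct, by the assumption on $r$. Consider a standard symmetry, or a standard operator $R$ with $D_tR=[F',R]$. The symbols of its terms of lowest degree are annihilated by the polynomials $\sum_i\omega_{a_i}(\xi_i)-\omega_a(\sum_i\xi_i)$, which vanish only for diagonal linear terms. So its linear part is diagonal, say $(E_q,E_u,E_v)$, and determines it.

The terms of $u_t$ bilinear in $q$ and $v$ have the symbol $K=6\kappa^{-1}\zeta(\eta+\kappa^2\zeta)$, where $\xi$ refers to $q$ and $\eta$ to $v$. Moreover,
\[
\omega_q(\xi)+\omega_v(\eta)-\omega_u(\zeta)=3\kappa^{-2}(\eta+\kappa^2\zeta)(\eta^2-\kappa^2\zeta^2) .
\]
Hence the corresponding bilinear symbol in the $u$-component is
\[
\frac{2\kappa\zeta}{\eta^2-\kappa^2\zeta^2}\,\Delta ,
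\]
where $\Delta=E_q(\xi)+E_v(\eta)-E_u(\zeta)$ for a symmetry. For the terms of $R$ in $(\delta q,v)$ and in $(q,\delta v)$ we have instead $\Delta=E_q(\xi)-E_u(\zeta)$ and $\Delta=E_v(\eta)-E_u(\zeta)$. In each case $\Delta$ must vanish on both lines
\begin{equation}
\eta=\pm\kappa\zeta , \qquad \xi=(1\mp\kappa)\zeta . \label{lines}
\end{equation}
Note that $(1-\kappa)/(1+\kappa)=-r$.

For $R$ this gives $E_q(-r\xi)=E_q(\xi)$. So $E_q$ is a constant, $E_u$ and $E_v$ are the same constant, and $R$ is a multiple of the identity.

Finally, let $\chi$ be a polynomial in $x$ with standard coefficients, whose commutators with $h^{(1)}$ and $h^{(3)}$ are standard symmetries. As in Section~\ref{s6}, put $\bar h=\partial\chi/\partial x$ and $\hat h=F'\chi-D_t\chi$. If $\bar h$ has the linear part $(E_a)$, then $\hat h$ has the linear part $(\omega_a'E_a)$. On the lines \eqref{lines} we therefore have
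\[
E_q+E_v=E_u , \qquad (1\mp\kappa)^2E_q+(\kappa^2+3)E_v=(1+3\kappa^2)E_u .
\]
Eliminating $E_v$ gives $E_q(\xi)/\xi=E_u(\zeta)/\zeta$ on both lines. So $E_q(\xi)/\xi$ is invariant under $\xi\mapsto-r\xi$, and $E_a=c\xi$ for all $a$. Then $\bar h=ch^{(1)}$ and $\hat h=12ch^{(3)}$. Hence $\chi$ is the scaling field $cD(xq,xu,xv)$ plus a standard symmetry. The latter commutes with every $h^{(n)}$, since the commutator has no linear part, and the former only multiplies $h^{(n)}$ by a constant.

Thus \emph{the $S$-integrable system \eqref{S} has an infinite local hierarchy generated by the two-term relation \eqref{two}, but it has no standard recursion operator other than a constant, and no standard master symmetry that produces new symmetries.}

\section{Conclusion}

A Lax-integrable hierarchy may need two terms in its recursion relation, as the Ibragimov--Shabat hierarchy does, it may need arbitrarily many, or it may have no such relation at all. The absence of a standard recursion operator also occurs among $S$-integrable systems.

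Our results do not cover relations \eqref{rec} whose operators depend on $n$, nor nonlocal master symmetries of \eqref{main}. All our systems are triangular, and we do not know whether an $S$-integrable system can have infinite depth.

\end{document}
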